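# Covering disconnected graphs: a short proof by extremal padding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bok, Fiala, Jedličková, Kratochvíl and Seifrtová proved that surjective and equitable covers of a fixed graph can be recognized in polynomial time if covers of each of its components can. They also proved that both problems are NP-complete on simple inputs if covering some component is. We give a shorter, self-contained proof. We pad the input with a cover of the other components, chosen so that as little of it as possible covers the hard component. Each reduction is then correct by a single count. The same idea shows that it is NP-hard to distinguish equitable covers from graphs that are not even surjective covers.

## 1. The theorem

Graphs are finite and may have loops, multiple edges and semi-edges. Formally, a graph has vertices, *darts* (each attached to one vertex), and an involution $d\mapsto\bar d$ on the darts. The orbits of the involution are the *links*. Orbits of size two are edges or loops, and fixed points are semi-edges. A graph is *simple* if it has no loops, semi-edges or multiple edges. We write $|G|$ for the number of vertices, $G+G'$ for disjoint union, and $t\cdot G$ for $t$ disjoint copies.

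A *projection* $f\colon G\to H$ maps vertices to vertices and darts to darts, commutes with the involutions, and maps the darts at each vertex $v$ bijectively onto the darts at $f(v)$. Its *fibres* are the preimages of vertices. We call $G$

- a *surjective cover* of $H$ if some projection has all fibres nonempty;
- a *$k$-fold cover* of $H$ if some projection has all fibres of size $k\ge1$;
- an *equitable cover* of $H$ if it is a $k$-fold cover for some $k$, necessarily $k=|G|/|H|$.

For fixed $H$, the two recognition problems are $H$-SurjectiveCover and $H$-EquitableCover. For connected graphs the two notions coincide, and we simply say that $X$ *covers* $A$. For connected $A$, the problem $A$-Cover asks whether a connected input graph covers $A$. The reductions in [1] also start from a connected input, and Section 5 discusses this convention. NP-hardness refers to many-one reductions.

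**Theorem 1** (Bok, Fiala, Jedličková, Kratochvíl, Seifrtová [1]). *Let $H$ be a fixed graph with components $H_1,\dots,H_q$.*

*(a) If every $H_j$-Cover is solvable in polynomial time, then so are $H$-SurjectiveCover and $H$-EquitableCover, on arbitrary input graphs.*

*(b) If some $H_j$-Cover is NP-complete on simple inputs, then $H$-SurjectiveCover and $H$-EquitableCover are NP-complete on simple inputs.*

### Previous work

A statement of this kind was asserted by Kratochvíl, Proskurowski and Telle [5]. The authors of [1] showed that its validity depends on how covers of disconnected graphs are defined, and proved Theorem 1. Later papers [2, 3] refer to their work for disconnected targets, and I know of no other proof.

The substance is in part (b). The proof in [1] has three stages.

1. It introduces a quasi-order on connected graphs, "being stronger". It chooses a witness graph for each other component according to how that component compares with the hard one.
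2. For surjective covers, it turns a projection into a permutation of the components. It then runs a reverse induction around the cycle through the hard component.
3. For equitable covers there is no such permutation. The proof defines a closure of a set of components, counts vertices to show that a suitable cycle still exists, and repeats the induction.

### What is new

We keep from [1] the plan of adding padding to the input. We replace all three stages by an extremal choice of the padding: if a no-instance were mapped to a yes-instance, deleting the preimage of the hard component would leave a better padding.

This needs no quasi-order, permutation, closure or induction. The remaining components are treated as one graph and are never examined individually. The proof uses no outside result, and it includes the existence of simple covers, which [1] takes for granted. Part (a) is the dynamic program of [1], written as one product that serves both problems.

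The method also gives the following strengthening of (b), which to my knowledge is new.

**Theorem 2.** *Under the hypothesis of Theorem 1(b), it is NP-hard to distinguish simple equitable covers of $H$ from simple graphs that are not surjective covers of $H$.*

Sections 2 and 3 contain the whole proof of Theorem 1. Theorem 2 is proved in Section 4.

## 2. Two standard facts

**Fact 1.** *A projection $G\to H$ amounts to choosing, for each component $C$ of $G$, a component $H_j$ of $H$ and a projection $C\to H_j$. All fibres of the latter have size $|C|/|H_j|$.*

*Proof.* A connected graph maps into a single component. If $d$ is a dart at $v$, the fibre over $v$ is in bijection with the darts over $d$, and the involution matches these with the darts over $\bar d$. So adjacent vertices have fibres of equal size. ∎

**Fact 2.** *Every graph has a simple equitable cover.*

*Proof.* We use the voltage construction (see [4]). Number the links $1,\dots,\ell$, and let $e_1,\dots,e_\ell$ be the standard generators of $\mathbb Z_4^\ell$. If link $i$ has two darts, give them the values $e_i$ and $-e_i$. If it has one dart, give it the value $2e_i$. The values $a(d)$ are distinct and nonzero, and $a(\bar d)=-a(d)$.

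Take vertices $(v,x)$ and darts $(d,x)$ for $x\in\mathbb Z_4^\ell$. Attach $(d,x)$ to $(v,x)$ when $d$ is at $v$, and pair it with $(\bar d,\,x+a(d))$. Forgetting $x$ is a projection with all fibres of size $4^\ell$. The darts at $(v,x)$ lead to vertices whose second coordinates are distinct and different from $x$, so the cover is simple. ∎

## 3. Proof of Theorem 1

### Part (a)

Given $G$, use the assumed algorithms to write down the product
$$
\prod_{C\text{ component of }G}\ \ \sum_{j:\ C\text{ covers }H_j} z_j^{\,|C|/|H_j|}.
$$
By Fact 1, the monomial $z_1^{k_1}\cdots z_q^{k_q}$ occurs in its expansion exactly when some projection has fibres of size $k_j$ over $H_j$ for every $j$.

Expand the product one factor at a time, keeping only the set of monomials. There are never more than $(|G|+1)^q$ of them, so this takes polynomial time. The graph $G$ is a surjective cover if and only if some monomial has all $k_j$ positive. It is an equitable cover if and only if some monomial has all $k_j$ positive and equal. ∎

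### Part (b)

Both problems are in NP, since a projection is a certificate. Write $H=A+B$, where $A$ is the hard component. We may assume that $B$ is nonempty. Call a connected graph *good* if it covers $A$. We are given a simple connected graph $X$ and must decide whether it is good.

Any projection $G\to H$ splits $G$ as $G_A+G_B$, the preimages of $A$ and $B$. By Fact 1, every component of $G_A$ is good.

**Surjective covers.** Let $c(G)$ be the number of good components of $G$. Fix a simple surjective cover $P$ of $B$ with $c(P)$ as small as possible; one exists by Fact 2. Put
$$G=X+P.$$
If $X$ is good, then $G$ is a surjective cover of $H$.

Conversely, given a surjective projection $G\to H$, the graph $G_A$ is nonempty and $G_B$ is a simple surjective cover of $B$. Hence
$$
c(X)+c(P)=c(G_A)+c(G_B)\ \ge\ 1+c(P),
$$
so $X$ is good.

**Equitable covers.** Let $w(G)$ be the number of vertices in good components of $G$. Among all $m\ge1$ and all simple $m$-fold covers $P$ of $B$, fix a pair with $\lfloor w(P)/m\rfloor$ as small as possible; one exists by Fact 2. Put $k=m|X|$ and
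$$G=m|A|\cdot X+|X|\cdot P.$$
Then $|G|=k|H|$, and the second summand is a $k$-fold cover of $B$. If $X$ is good, the first summand is a $k$-fold cover of $A$, so $G$ is an equitable cover of $H$.

Conversely, suppose that $G$ is an equitable cover of $H$, necessarily $k$-fold. Then $w(G_A)=k|A|$, and $G_B$ is a simple $k$-fold cover of $B$. If $X$ were not good, we would have $w(G)=|X|\,w(P)$, and hence
$$
\frac{w(G_B)}{k}=\frac{w(G)-k|A|}{k}=\frac{w(P)}{m}-|A|.
$$
Since $|A|\ge1$, this contradicts the choice of $P$.

In both reductions the choices depend only on $H$ and $A$. So $G$ is a simple graph that can be built from $X$ in polynomial time. ∎

## 4. One reduction for both problems

*Proof of Theorem 2.* Keep the notation above. We map a simple connected $X$ to a simple graph $G$ that is an equitable cover of $H$ if $X$ is good, and is not a surjective cover otherwise. If $B$ is empty, take $G=X$.

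First suppose that some simple tree $T$ is good. All covers of $A$ have the same average degree as $A$. So a good $X$ satisfies $2-2/|X|\le 2-2/|T|$, that is, $|X|\le|T|$. We can then decide by table lookup whether $X$ is good. If it is, output a fixed simple equitable cover of $H$. If not, output a star whose centre has larger degree than every vertex of $H$.

Now suppose that no simple tree is good. Take $P$ from the surjective reduction, and keep just one component $P_j$ over each component $B_j$ of $B$. This cannot increase $c(P)$, so $P$ is still a minimizer. Say that $P_j$ is an $m_j$-fold cover of $B_j$, and put
$$m=\prod_j m_j,\qquad k=m|X|,\qquad t_j=k/m_j.$$
We build a simple $t_j$-fold cover $Q_j$ of $P_j$ with $c(Q_j)=c(P_j)$.

- If $P_j$ is not good, let $Q_j=t_j\cdot P_j$.
- If $P_j$ is good, it has an edge $uv$ on a cycle. Take copies of $P_j$ indexed by $i\in\mathbb Z_{t_j}$, and replace each edge $u_iv_i$ by $u_iv_{i+1}$. The result $Q_j$ is a simple $t_j$-fold cover of $P_j$. It is connected because $P_j-uv$ is, and it is good because projections compose.

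Each $Q_j$ is a $k$-fold cover of $B_j$. Put
$$G=m|A|\cdot X+\sum_j Q_j,$$
which can be built in polynomial time. If $X$ is good, then $G$ is a $k$-fold cover of $H$. If not, then $c(G)=c(P)$, and a surjective projection $G\to H$ would give $c(G_B)<c(P)$, contrary to minimality. ∎

## 5. Remarks

**The padding.** The graph $P$ is a constant of the reduction, like the witnesses in [1]. Neither proof computes these constants from $H$, and the theorem does not require it.

**Disconnected inputs to $A$-Cover.** One could let $A$-Cover take disconnected inputs and ask whether every component is good. Part (a) is unaffected. If hardness is assumed only for this version, applying either reduction to each component gives NP-hardness under Turing reductions, as it does for the reductions in [1].

For equitable covers we get a many-one reduction even then. Let $J$ index the components $B_j$ of $B$ all of whose simple connected covers are good. Every simple $m$-fold cover $P$ of $B$ has
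$$w(P)/m\ge\sum_{j\in J}|B_j|.$$
To attain equality, take suitable numbers of copies of one simple connected cover of each $B_j$, choosing a cover that is not good whenever $j\notin J$. (These are the witnesses of [1].) With this $P$ and any nonempty simple $X$, the count in Section 3 reads
$$
\frac{w(G_B)}{k}=\frac{w(P)}{m}-|A|\Bigl(1-\frac{w(X)}{|X|}\Bigr).
$$
This forces $w(X)=|X|$, so every component of $X$ is good.

**Variable targets.** Part (a) is also stated in [1] with $H$ in the input, when its components have size at most $M$ and have polynomial-time covering problems. There are finitely many such components up to isomorphism. So all tests "$C$ covers $H_j$" take time $n^{O_M(1)}$, where $n$ is the input size. Expanding the product then takes time $n^{O(q)}$.

For surjective covers, bipartite matching removes $q$ from the exponent, as in [1]. By Fact 1, it is necessary and sufficient that every component of $G$ covers some $H_j$, and that the $H_j$ can be matched to distinct components of $G$ that cover them.
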